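\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Lacunary sums and integration by parts]{Moment generating functions for lacunary sums via integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aistleitner, Fr\"uhwirth, Hauke and Manskova recently showed that if $n_{k+1}/n_k \geq q>1$, then the moment generating function (MGF) of $\sum_{k=1}^N \sqrt{2}\cos(2\pi n_k x)$ equals $\exp(\lambda^2N/2+\mathcal{O}_q(|\lambda|^3N))$ for $|\lambda|\leq 1$. Their proof uses a block decomposition and counts the solutions of several Diophantine inequalities. We give a proof of less than a page which needs neither. The frequencies are added one at a time, and the effect of each new frequency is controlled by applying one integration by parts formula twice. We also show that the implied constant cannot be chosen independently of $q$, which settles a question raised by the same authors.
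\end{abstract}

\maketitle

\section{Introduction and main result}

Trigonometric functions with rapidly growing frequencies imitate independent random variables. To be specific, let $(n_k)_{k\geq1}$ be positive integers subject to Hadamard's gap condition
\begin{equation}\label{had}
n_{k+1}\geq q\,n_k \quad (k\geq 1), \qquad \text{where } q>1,
\end{equation}
and regard
$$
S_N(x):=\sum_{k=1}^N\sqrt2\cos(2\pi n_kx)
$$
as a random variable on $(0,1)$ with Lebesgue measure $\mathbb{P}$. Then $S_N$ obeys the central limit theorem (Salem and Zygmund \cite{salz}) and the law of the iterated logarithm (Erd\H{o}s and G\'al \cite{erdg}; see Weiss \cite{weiss} for weighted sums), exactly as if its terms were independent. An account of the subject can be found in \cite{abt}.\\

The analogy breaks down for large deviations. These are governed by the MGF and its normalized logarithm,
$$
M_N(\lambda):=\int_0^1e^{\lambda S_N(x)}\,\mathrm{d}x,\qquad \Lambda_N(\lambda):=\frac1N\log M_N(\lambda),
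$$
and Aistleitner, Gantert, Kabluchko, Prochno and Ramanan \cite{agkpr} discovered that the limiting behavior of $\Lambda_N$ is sensitive to the arithmetic of the frequencies. Aistleitner, Fr\"uhwirth, Hauke and Manskova \cite[Theorem 1]{afhm} then proved that $\Lambda_N(\lambda)=\lambda^2/2+\mathcal{O}_q(|\lambda|^3)$ under \eqref{had} alone. The purpose of this note is to give a short proof of their theorem. We obtain it for every $N$, and with an explicit dependence on $q$.

\begin{thm}\label{th1}
There is an absolute constant $C$ with the following property. Whenever the positive integers $(n_k)_{k\geq1}$ satisfy \eqref{had}, we have
$$
\left|\,\log\int_0^1\exp\left(\lambda\sum_{k=1}^N\sqrt2\cos(2\pi n_kx)\right)\mathrm{d}x-\frac{\lambda^2N}{2}\right|\leq C\left(\frac{q}{q-1}\right)^3|\lambda|^3N
$$
for all $N\geq1$ and all $\lambda\in[-1,1]$.
\end{thm}

The only earlier proof that we know of is the one in \cite{afhm}. It splits the indices into alternating long and short blocks, and replaces the exponential on each block by a polynomial of degree at most four. It then counts the small values of $n_{k_1}\pm\dots\pm n_{k_r}$ for $r\leq5$, in order to reach a product to which orthogonality applies. The upper and the lower bound require different polynomials. One cannot bypass this work by bounding every cumulant of $S_N$ by a multiple of $N$: for $n_k=2^k+1$ the sixth cumulant has order $N^2$, as was shown by Aistleitner, Kabluchko and Prochno \cite{akp}.\\

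We look instead at the quotient $M_{N+1}/M_N$. It is the mean of $\exp(\sqrt2\lambda\cos(2\pi n_{N+1}x))$ with respect to the probability density $e^{\lambda S_N}/M_N$. By Taylor's formula, it is enough to know that the Fourier coefficients of this density at $2n_{N+1}$ and at $n_{N+1}$ are $\mathcal{O}_q(|\lambda|)$ and $\mathcal{O}_q(\lambda^2)$, respectively. At such high frequencies an integration by parts gains a factor $\lambda$, so we integrate by parts once for the first coefficient and twice for the second. This gives the upper and the lower bound together, for both signs of $\lambda$ and for all $q>1$.

The individual ingredients are classical. Expanding each factor of the exponential to second order goes back to Salem and Zygmund \cite{salz}. The fact that a new frequency oscillates quickly compared with the earlier ones also underlies the martingale approach to lacunary sums (see \cite{ps}). Comparing consecutive normalizing constants is the starting point of the cavity method (see \cite{tal}), and integration by parts against a density is familiar from Stein's method \cite{stein}. For $N=1$ and $n_1=1$, our key identity \eqref{rec} is just the Bessel recurrence $2mI_m(z)=z(I_{m-1}(z)-I_{m+1}(z))$. Our contribution is the observation that these devices together suffice for Theorem \ref{th1}.\\

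Examples in \cite{afhm} show that the exponent in $|\lambda|^3$ cannot be increased. It is also suggested there that the implied constant might be taken independent of $q$, with $1/\sqrt2$ as a candidate for its best value. This is not the case. The following example is modeled on those in \cite{afhm}, which are built from dilates of $\{1,2\}$ and $\{1,2,3\}$. It plays no role in the proof of Theorem \ref{th1}.

\begin{prop}\label{prop}
Let $d\geq2$ be an integer, and let $(n_k)_{k\geq1}$ list the numbers $j(2d)^i$, with $1\leq j\leq d$ and $i\geq0$, in increasing order. Then \eqref{had} holds with $q=d/(d-1)$, and for $0\leq\lambda\leq1$,
$$
\liminf_{N\to\infty}\Lambda_N(\lambda)\geq\Lambda_d(\lambda)=\frac{\lambda^2}{2}+\frac{d-1}{4\sqrt2}\,\lambda^3+\mathcal{O}_d(\lambda^4).
$$
\end{prop}

For these $q$, the factor in front of $|\lambda|^3N$ in Theorem \ref{th1} must therefore be at least $1/(4\sqrt2(q-1))$, even if only large $N$ are considered.\\

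The main application of the theorem in \cite{afhm} is a moderate deviation principle (MDP) on all scales between the central limit theorem and large deviations. We include it, with the same deduction as in \cite{afhm}, for completeness.

\begin{cor}\label{cor}
Assume \eqref{had}. Let $\varepsilon_N>0$ satisfy $\varepsilon_N\to0$ and $\varepsilon_N\sqrt N\to\infty$, and put $X_N:=\varepsilon_NS_N/\sqrt N$. Then every Borel set $B\subseteq\mathbb{R}$, with interior $B^\circ$ and closure $\overline B$, satisfies
\begin{equation}\label{mdp}
-\inf_{y\in B^\circ}\frac{y^2}{2}\leq\liminf_{N\to\infty}\varepsilon_N^2\log\mathbb{P}(X_N\in B)\leq\limsup_{N\to\infty}\varepsilon_N^2\log\mathbb{P}(X_N\in B)\leq-\inf_{y\in\overline B}\frac{y^2}{2}.
\end{equation}
\end{cor}

Earlier MDPs for lacunary sums, under additional hypotheses, are due to Prochno and Strzelecka \cite{psmdp}, who used the method of cumulants.

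\section{Proofs}

\begin{proof}[Proof of Theorem \ref{th1}]
All implied constants in this proof are absolute. Fix $\lambda\in[-1,1]$, write $M_N=M_N(\lambda)$ and $A:=q/(q-1)>1$, and set $S_0:=0$, so that $M_0=1$. By telescoping, it suffices to show that
\begin{equation}\label{step}
\log\frac{M_{N+1}}{M_N}=\frac{\lambda^2}{2}+\mathcal{O}(A^3|\lambda|^3)\qquad\text{for all } N\geq0.
\end{equation}
Fix $N$ and put $n:=n_{N+1}$. By \eqref{had} we have $n_k\leq q^{-(N+1-k)}n$ for $k\leq N$, and hence
\begin{equation}\label{gap}
\sum_{k=1}^Nn_k\leq An\qquad\text{and}\qquad n\pm n_k\geq\frac nA\quad(1\leq k\leq N).
\end{equation}

Consider the Fourier coefficients
$$
c(m):=\frac1{M_N}\int_0^1\cos(2\pi mx)\,e^{\lambda S_N(x)}\,\mathrm{d}x,\qquad m\in\mathbb{Z}.
$$
Since $e^{\lambda S_N}/M_N$ is a probability density, $|c(m)|\leq1$ for all $m$. For $m\geq1$ we integrate by parts. The boundary terms vanish, and $S_N'(x)=-2\pi\sqrt2\sum_{k=1}^Nn_k\sin(2\pi n_kx)$, so
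\begin{align}
c(m)&=\frac{\sqrt2\,\lambda}{M_N}\sum_{k=1}^N\frac{n_k}{m}\int_0^1\sin(2\pi mx)\sin(2\pi n_kx)\,e^{\lambda S_N(x)}\,\mathrm{d}x\nonumber\\
&=\frac{\lambda}{\sqrt2}\sum_{k=1}^N\frac{n_k}{m}\,\big(c(m-n_k)-c(m+n_k)\big).\label{rec}
\end{align}
Inserting $|c|\leq1$ on the right and using \eqref{gap}, we get $|c(m)|\leq\sqrt2A|\lambda|\,n/m$ for all $m\geq1$. In particular,
\begin{equation}\label{once}
|c(2n)|\leq A|\lambda|\qquad\text{and}\qquad|c(n\pm n_k)|\leq\sqrt2A^2|\lambda|\quad(1\leq k\leq N).
\end{equation}
Inserting the last bound into \eqref{rec} with $m=n$, we get
\begin{equation}\label{twice}
|c(n)|\leq2A^3\lambda^2.
\end{equation}

By Taylor's formula and the identity $2\cos^2\theta=1+\cos2\theta$, we have, uniformly in $\theta\in\mathbb{R}$,
$$
e^{\sqrt2\lambda\cos\theta}=1+\frac{\lambda^2}{2}+\sqrt2\,\lambda\cos\theta+\frac{\lambda^2}{2}\cos2\theta+\mathcal{O}(|\lambda|^3).
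$$
Take $\theta=2\pi nx$ and integrate against the density $e^{\lambda S_N}/M_N$. By \eqref{once} and \eqref{twice},
$$
\frac{M_{N+1}}{M_N}=1+\frac{\lambda^2}{2}+\sqrt2\,\lambda\,c(n)+\frac{\lambda^2}{2}\,c(2n)+\mathcal{O}(|\lambda|^3)=e^{\lambda^2/2}+\mathcal{O}(A^3|\lambda|^3).
$$
The quotient $M_{N+1}/M_N$ is an average of values of $e^{\sqrt2\lambda\cos\theta}$, so it lies in $[e^{-\sqrt2},\infty)$, as does $e^{\lambda^2/2}$. The logarithm is Lipschitz on this interval, and \eqref{step} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
The quotients $n_{k+1}/n_k$ are $2$ or $(j+1)/j$ with $1\leq j<d$, so they are all at least $d/(d-1)$. With $r:=\lfloor N/d\rfloor$ we have
$$
e^{\lambda S_N(x)}=e^{\lambda(S_N(x)-S_{rd}(x))}\prod_{i=0}^{r-1}e^{\lambda S_d((2d)^ix)}.
$$
For $\lambda\geq0$, the exponential series shows that each factor on the right has an absolutely convergent Fourier series with non-negative coefficients, and with constant term at least $1$. The constant term of the product is thus at least the product of the constant terms. By periodicity, each of the last $r$ factors has constant term $M_d(\lambda)$. Hence $M_N(\lambda)\geq M_d(\lambda)^r$, which gives the asserted inequality.

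Next, $S_d(x)=2^{-1/2}\sum_{1\leq|j|\leq d}e^{2\pi\mathrm{i}jx}$ has mean $0$ and variance $d$. The equation $j_1+j_2+j_3=0$ has $6\binom d2$ solutions with $1\leq|j_1|,|j_2|,|j_3|\leq d$, since there are six possible sign patterns and $\binom d2$ ordered pairs of positive integers with sum at most $d$. The third moment of $S_d$ is therefore $2^{-3/2}\cdot6\binom d2$, and
$$
\log M_d(\lambda)=\frac{d\lambda^2}{2}+2^{-3/2}\binom d2\lambda^3+\mathcal{O}_d(\lambda^4).
$$
It remains to divide by $d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We use the following special case of the G\"artner--Ellis theorem \cite[Theorem 2.3.6 and the remark after it]{dz}: if $\varepsilon_N\to0$, and if real random variables $X_N$ satisfy $\varepsilon_N^2\log\mathbb{E}\exp(tX_N/\varepsilon_N^2)\to t^2/2$ for every $t\in\mathbb{R}$, then \eqref{mdp} holds. For fixed $t$ and large $N$, the number $\lambda=t/(\varepsilon_N\sqrt N)$ lies in $[-1,1]$, and Theorem \ref{th1} gives
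\[
\varepsilon_N^2\log\mathbb{E}\exp\left(\frac{tX_N}{\varepsilon_N^2}\right)=\varepsilon_N^2\log M_N(\lambda)=\frac{t^2}{2}+\mathcal{O}_q\left(\frac{|t|^3}{\varepsilon_N\sqrt N}\right)\longrightarrow\frac{t^2}{2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{abt} C.~Aistleitner, I.~Berkes, and R.~Tichy. Lacunary sequences in analysis, probability and number theory. Survey article, arXiv, 2023.

\bibitem{afhm} C.~Aistleitner, L.~Fr\"uhwirth, M.~Hauke, and M.~Manskova. Moment generating functions and moderate deviation principles for lacunary sums. arXiv:2502.20930, 2025.

\bibitem{agkpr} C.~Aistleitner, N.~Gantert, Z.~Kabluchko, J.~Prochno, and K.~Ramanan. Large deviation principles for lacunary sums. \emph{Trans. Amer. Math. Soc.}, 376(1):507--553, 2023.

\bibitem{akp} C.~Aistleitner, Z.~Kabluchko, and J.~Prochno. Arithmetic sensitivity of cumulant growth in lacunary sums: transcendental versus algebraic ratio limits. arXiv:2512.15501, 2025.

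\bibitem{dz} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Springer, second edition, 1998.

\bibitem{erdg} P.~Erd\H{o}s and I.~S. G\'al. On the law of the iterated logarithm. I, II. \emph{Indag. Math.}, 17:65--76, 77--84, 1955.

\bibitem{ps} W.~Philipp and W.~Stout. Almost sure invariance principles for partial sums of weakly dependent random variables. \emph{Mem. Amer. Math. Soc.}, no.~161, 1975.

\bibitem{psmdp} J.~Prochno and M.~Strzelecka. Moderate deviation principles and Mod-Gaussian convergence for lacunary trigonometric sums. arXiv:2312.09137, 2023.

\bibitem{salz} R.~Salem and A.~Zygmund. On lacunary trigonometric series. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 33:333--338, 1947.

\bibitem{stein} C.~Stein. \emph{Approximate Computation of Expectations}. Institute of Mathematical Statistics, 1986.

\bibitem{tal} M.~Talagrand. \emph{Mean Field Models for Spin Glasses. Volume I}. Springer, 2011.

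\bibitem{weiss} M.~Weiss. The law of the iterated logarithm for lacunary trigonometric series. \emph{Trans. Amer. Math. Soc.}, 91:444--469, 1959.

\end{thebibliography}

\end{document}
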